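\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\zq}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Chow}{\operatorname{Chow}^{o}}

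\begin{document}

\title[Homotopy Invariant Representations]{Homotopy Invariant Representations via Zero-Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Many birational invariants of a variety are defined in terms of its function field alone. To do geometry with such an invariant one has to evaluate it at special points. The specialization maps that allow this are normally constructed by hand or, as in Rost's theory of cycle modules \cite{rost}, built into the axioms. We show that a stably birational invariant with transfers acquires them automatically.

The method is to replace points by zero-cycles. Knudson and Walker \cite{kw}, following a suggestion of Suslin, used this replacement to turn the homology of a linear group into a functor with transfers, whose values at different points can be compared by the techniques of Suslin and Voevodsky \cite{sv}. We make the same replacement for an invariant $w$ that is defined only at the generic point of a variety. Transfers give $w$ a value on each zero-cycle made of generic points, and every point becomes rationally equivalent to such a cycle over a purely transcendental extension. The difficulty is to prove that the value does not depend on the cycle chosen.

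Our goal is a conjecture about representations of automorphism groups of fields. Let $k\subset F$ be algebraically closed fields of characteristic zero with $F/k$ of infinite transcendence degree, for example $\overline{\zq}\subset{\mathbb C}$. Put $G=\Aut(F/k)$, and write $G_L=\Aut(F/L)$ for an intermediate field $L$. A representation of $G$ on a $\zq$-vector space $U$ is {\em smooth} if each vector is fixed by $G_L$ for some $L$ finitely generated over $k$. A smooth representation is {\em homotopy invariant} if $U^{G_L}=U^{G_{L'}}$ whenever $L'\subset F$ is purely transcendental over $L$. Rovinsky \cite{rov1} introduced the category $\cI_G$ of homotopy invariant representations in order to describe motives by means of $G$.

For an integral $k$-scheme $X$ of finite type, the points of $X(F)$ lying over the generic point form a single $G$-orbit. The permutation representation on this orbit has a largest homotopy invariant quotient $C_{k(X)}$, and these quotients are projective generators of $\cI_G$ \cite{rov1}. If $X$ is smooth and proper, then $CH_0(X_F)\otimes\zq$ is also a homotopy invariant quotient. Rovinsky proposed that the two coincide \cite{rov1}, \cite{rov2}.

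\begin{conj}[Rovinsky]\label{conj}
For every smooth, proper, connected $k$-scheme $X$, the natural surjection
$$
C_{k(X)}\lra CH_0(X_F)\otimes\zq
$$
is an isomorphism.
\end{conj}

The closest earlier results are these:
\begin{enumerate}
\item the conjecture is true for curves \cite{rov1};
\item for every $X$, the degree and the Albanese variety give the first two layers of a canonical filtration of $C_{k(X)}$ \cite{rov1};
\item an invariant pairs with $CH_0$ if it is already known to be a birational presheaf with transfers \cite{ks}, or to be the unramified part of a cycle module \cite{merk}.
\end{enumerate}
In (3) the behavior at special points is part of the given structure, whereas an object of $\cI_G$ carries no such data. Apart from special classes of varieties, we know of no earlier proof of the conjecture in dimension two or more.

\medskip

\noindent {\bf Theorem \ref{main}.} {\em Conjecture \ref{conj} is true in all dimensions.}

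\medskip

We deduce this from a statement that holds with integral coefficients over any field $k$ of characteristic zero. Let $\cW$ be the category of functors $W$ from finitely generated extensions of $k$ to abelian groups that have transfers for finite extensions and satisfy $W(E)=W(E(t))$; see Definition \ref{def}. An example is $h_X(E)=CH_0(X_E)$ for $X$ smooth and projective.

\medskip

\noindent {\bf Theorem \ref{yoneda}.} {\em Let $X$ be a smooth, projective, connected $k$-scheme and let $W\in\cW$. Evaluation at the generic point of $X$ is an isomorphism
$$
\Hom_{\cW}(h_X,W)\stackrel{\cong}{\lra}W(k(X)).
$$}

\medskip

Here is the plan. Section \ref{cycles} defines the value of an invariant on a zero-cycle and collects facts about generic hypersurfaces. Section \ref{extension} proves the two theorems. There the value of $w$ at a point is defined, by induction on dimension, using a generic hypersurface through the point. In dimension at least three, two such hypersurfaces can be compared along their intersection. On a surface the intersection is finite, and we use the symmetry of the intersection pairing instead. Section \ref{consequences} draws several consequences, the main one being the following.

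\medskip

\noindent {\bf Theorem \ref{equiv}.} {\em The category $\cW$ is equivalent to the category of additive contravariant functors from birational Chow motives to abelian groups. If $k$ is algebraically closed, $\cI_G$ is equivalent to the subcategory of functors with values in $\zq$-vector spaces.}

\medskip

\noindent {\em Notation.} We write $\kappa(y)$ for the residue field of a point $y$, and $Z_0(Y_E)$ for the group of zero-cycles on $Y_E$. Linear equivalence is denoted by $\sim$.

\medskip

\noindent {\em Acknowledgments.} Our treatment of curves is an integral version of Rovinsky's, which rests on Weil's idea of writing an arbitrary divisor class as a difference of generic ones. Lemma \ref{symmetry} is modeled on the symmetry of Deligne's pairing \cite{deligne}. The axioms in Definition \ref{def} are among those of Rost \cite{rost}.

\medskip

\noindent {\em Conventions.} The base field $k$ has characteristic zero. A {\em field}, other than $F$ and algebraic closures, is a finitely generated extension of $k$ unless we say otherwise. From now on, a {\em variety} over a field is a smooth, projective, geometrically integral scheme of positive dimension, and a {\em curve} is a variety of dimension one.

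\section{Evaluation on zero-cycles}\label{cycles}

\begin{definition}\label{def}
A {\em field functor with transfers} is a covariant functor $W$ from fields to abelian groups, together with a homomorphism $\Tr_{E'/E}:W(E')\to W(E)$ for each finite extension $E'/E$. Writing $w\mapsto w_K$ for the map induced by an extension $K/E$, we require:
\begin{enumerate}
\item[(T1)] $\Tr_{E'/E}\circ\Tr_{E''/E'}=\Tr_{E''/E}$;
\item[(T2)] if $E'\otimes_EK=\prod_jK_j$, then $(\Tr_{E'/E}w)_K=\sum_j\Tr_{K_j/K}(w_{K_j})$;
\item[(T3)] $\Tr_{E'/E}(w_{E'})=[E':E]\,w$.
\end{enumerate}
We call $W$ {\em homotopy invariant} if $W(E)\to W(E(t))$ is bijective for all $E$. The homotopy invariant functors form a category $\cW$, whose morphisms are the natural transformations commuting with transfers.
\end{definition}

Fix $W\in\cW$. Whenever $K/E$ is purely transcendental, we identify $W(K)$ with $W(E)$.

Let $Y$ be a scheme of finite type over a field $L$. A {\em function} on $Y$ is a family
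$$
f=(f(y))\in\prod_{y\in Y}W(\kappa(y)).
$$
Equivalently, it is a family of maps $Y(E)\to W(E)$ that is natural in $E/L$. Functions pull back along morphisms and extensions of scalars, and we usually keep the name $f$ for the pullback. For a zero-cycle $z=\sum n_x\,x$ on $Y_E$, put
\begin{equation}\label{value}
f(z)=\sum n_x\Tr_{\kappa(x)/E}f(x)\in W(E).
\end{equation}
The group $Z_0(Y_E)$ is the group of relative cycles over the base $\Spec(E)$ used in \cite{sv} and \cite{kw}.

\subsection{Variance}
For a finite extension $E'/E$, let $N:Z_0(Y_{E'})\to Z_0(Y_E)$ be the pushforward. The first of the following formulas is (T2), and the other two follow from (T1) and (T3).

\begin{lemma}\label{variance}
Let $f$ be a function on $Y$.
\begin{enumerate}
\item For $z\in Z_0(Y_E)$ and any $K/E$, we have $f(z_K)=f(z)_K$.
\item For $z\in Z_0(Y_{E'})$, we have $f(Nz)=\Tr_{E'/E}f(z)$.
\item For $\nu:Y'\to Y$ over $L$ and $z\in Z_0(Y'_E)$, we have $(\nu^*f)(z)=f(\nu_*z)$. \hfill $\qed$
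\end{enumerate}
\end{lemma}

Suppose that $Y$ is integral with generic point $\eta$. The {\em generic value} of $f$ is $f(\eta)$. A point of $Y_E$ is {\em dominant} if it lies over $\eta$, and a zero-cycle is dominant if all its points are. An element $w\in W(L(Y))$ has the value $w(x)=w_{\kappa(x)}$ at a dominant point $x$. Thus \eqref{value} defines $w(z)$ for every dominant cycle $z$, and the first two formulas of Lemma \ref{variance} apply to it.

\subsection{Generic members of linear systems}
Let $Y$ be an integral scheme of finite type over $E$ with generic point $\eta$. By a {\em linear system} on $Y$ we mean a finite-dimensional $E$-vector space $V$ with a nonzero linear map $V\to H^0(Y,\cL)$, where $\cL$ is a line bundle. Let $E(V)$ be the function field of the affine space $V$. The {\em generic member} $H_V\subset Y_{E(V)}$ is the zero scheme of the tautological element of $V\otimes E(V)$. For $\xi\in Y$, let $V_\xi\subset V\otimes\kappa(\xi)$ be the subspace of elements vanishing at $\xi$.

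\begin{lemma}\label{incidence}
Let $B$ be the base locus of $V$, and suppose that $H_V\setminus B_{E(V)}$ is nonempty. Then this scheme is integral, and its generic point $\tau$ lies over $\eta$. Moreover $\kappa(\tau)=E(Y)(V_\eta)$, and over this field the tautological element of $V$ is the tautological element of $V_\eta$.
\end{lemma}

\begin{proof}
The incidence scheme in $(Y\setminus B)\times V$ is a vector bundle over $Y\setminus B$ with generic fiber $V_\eta$. Its fiber over the generic point of $V$ is $H_V\setminus B_{E(V)}$.
\end{proof}

Now let $Y$ be a variety of dimension $d\ge2$. Let $Z\subset Y$ be a smooth closed subscheme, possibly empty, with $2\dim Z<d$ and ideal sheaf $I_Z$. A {\em Bertini system with base $Z$} is a linear system $V\to H^0(Y,I_Z\otimes\cL)$ which generates $I_Z\otimes\cL$, where $\cL$ is very ample. Such systems exist for every $Z$, and they are preserved by extension of scalars. The next lemma is standard; compare \cite{ak}.

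\begin{lemma}\label{bertini}
The generic member of a Bertini system with base $Z$ is a variety over $E(V)$ containing $Z_{E(V)}$. Its generic point is dominant.
\end{lemma}

\begin{proof}
Away from $Z$, the scheme $H_V$ is a localization of the smooth incidence scheme. It is therefore regular, and hence smooth since the characteristic is zero. Along $Z$, the system generates the twist by $\cL$ of the conormal bundle of $Z$. The rank of this bundle exceeds $\dim Z$, so the tautological section of it has no zero, and $H_V$ is smooth there too. An ample divisor on a variety of dimension at least two is geometrically connected \cite[III.7.9]{hartshorne}. The last assertion follows from Lemma \ref{incidence}.
\end{proof}

\begin{lemma}\label{moving}
Let $Y$ be a variety over $E$ and let $y\in Y(E)$. There are a purely transcendental extension $K/E$, a curve $C\subset Y_K$ through $y$, and a divisor $z\sim y$ on $C$ that is dominant as a cycle on $Y_K$.
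\end{lemma}

\begin{proof}
Passing repeatedly to the generic member of a Bertini system with base $\{y\}$, we reach a curve through $y$ whose generic point is dominant. On this curve write $\cO(y)=\cL_1\otimes\cL_2^{-1}$ with $\cL_1$ and $\cL_2$ very ample. Let $z$ be the difference of the generic members of their complete linear systems. It is dominant by Lemma \ref{incidence}.
\end{proof}

\subsection{First examples}
For a scheme $Y$ of finite type over $k$, the groups $Z_0(Y_E)$ form a field functor with transfers. So do the homology groups of Knudson and Walker, evaluated on spectra of fields. If $X$ is smooth and projective over $k$, the quotient $h_X(E)=CH_0(X_E)$ of $Z_0(X_E)$ is homotopy invariant, so it lies in $\cW$.

The simplest functions are the constant ones, and they already give useful information.

\begin{prop}\label{injective}
If $Y$ is a variety over $E$ with a rational point, then $W(E)\to W(E(Y))$ is injective.
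\end{prop}

\begin{proof}
Let $u$ lie in the kernel, and regard it as a constant function on $Y$. Lemma \ref{moving} gives a dominant cycle $z$ of degree one over a purely transcendental extension. Then $u(z)=0$ because $z$ is dominant, while $u(z)=u$ by (T3).
\end{proof}

\begin{definition}
A function $f$ on a variety $Y$ over $L$ is {\em reciprocal} if $f(\dv\varphi)=0$ for every field $E/L$, every curve $C\subset Y_E$ and every $\varphi\in E(C)^\times$.
\end{definition}

By our conventions, this condition involves only smooth embedded curves. It is preserved by extension of scalars and by restriction to closed subvarieties. A reciprocal function on a curve has a well-defined value $f(\cN)$ on each line bundle $\cN$, namely its value on any divisor of $\cN$.

\begin{prop}\label{unique}
A reciprocal function is determined by its generic value.
\end{prop}

\begin{proof}
Let $y\in Y(E)$, and apply Lemma \ref{moving} to $Y_E$. Then $f(y)=f(z)$ in $W(K)=W(E)$, and $f(z)$ depends only on the generic value.
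\end{proof}

\section{The extension theorem and Rovinsky's Conjecture}\label{extension}

Most of this section is devoted to the existence statement that complements Proposition \ref{unique}.

\begin{prop}\label{exists}
Let $Y$ be a variety over a field $L$. Every $w\in W(L(Y))$ is the generic value of a reciprocal function on $Y$.
\end{prop}

We argue by induction on $d=\dim Y$, for all fields $L$ at once.

\subsection{Curves}
Let $Y=C$ be a curve of genus $g$. Its symmetric power $S^n$ is a variety over $L$ whose $E$-points are the effective divisors of degree $n$ on $C_E$. Call such a divisor {\em generic} if it is a dominant point of $S^n$. A generic divisor is in particular a dominant cycle.

For a line bundle $\cL$ on $C_E$ of degree at least $2g+1$, take $V=H^0(C_E,\cL)$ and put
$$
e(\cL)=w(H_V)\in W(E(V))=W(E).
$$
The cycle $H_V$ is dominant by Lemma \ref{incidence}. The element $e(\cL)$ depends only on the isomorphism class of $\cL$, and it is compatible with extensions of $E$.

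\begin{lemma}\label{generic}
If $D$ is a generic divisor of degree $n\ge 2g+1$, then $w(D)=e(\cO(D))$.
\end{lemma}

\begin{proof}
By naturality we may assume that $E=L(S^n)$ and that $D$ is the tautological divisor. Let $P=S^n\times_{\Pic^n}S^n$. Under the first projection, $P$ is the projective bundle of complete linear systems of the universal divisor \cite[\S\S8.2, 9.3]{blr}. Thus $P$ is integral and $K=L(P)$ is purely transcendental over $E$. Over $K$ we have a tautological pair $D\sim D'$, and the definition of $e$ says that $w(D')=e(\cO(D))$ in $W(K)$.

Exchanging the factors of $P$ gives an $L$-automorphism of $K$ that exchanges $D$ and $D'$. Applying it, we obtain
$$
w(D)=e(\cO(D'))=e(\cO(D))
$$
in $W(K)=W(E)$.
\end{proof}

\begin{lemma}\label{principal}
If $z$ is a dominant principal divisor on $C_E$, then $w(z)=0$.
\end{lemma}

\begin{proof}
Write $z=\sum_{i=1}^r\epsilon_ix_i$ with $\epsilon_i=\pm1$, allowing repetitions. Let $E_i=\kappa(x_i)$, and let $\xi_i\in C(E_i)$ be the tautological point, so that $x_i=N\xi_i$. Fix $n\ge2g+1$, and consider the product of Weil restrictions
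$$
R=\prod_i R_{E_i/E}(S^n_{E_i}).
$$
This is a variety over $E$, and the divisors $n\xi_i$ give it a rational point. Put $K_0=E(R)$. Over the field $E_i\otimes_EK_0$ there is a tautological divisor $D_i$ of degree $n$.

Let $V_i$ be the space of sections of $\cO(D_i+\xi_i)$, viewed as a vector space over $K_0$, and put $K=K_0(V_1\oplus\dots\oplus V_r)$. The tautological element of $V_i$ defines an effective divisor $D_i'\sim D_i+\xi_i$ over $E_i\otimes_EK$. By Proposition \ref{injective}, it is enough to show that $w(z)$ vanishes in $W(K)$. Consider the following effective divisors on $C_K$:
$$
B=\sum_{\epsilon_i=1}ND_i'+\sum_{\epsilon_i=-1}ND_i,\qquad
B'=\sum_{\epsilon_i=1}ND_i+\sum_{\epsilon_i=-1}ND_i'.
$$

We claim that $D_i+\xi_i$, $D_i'$, $B$ and $B'$ are all generic. The first is generic because $\xi_i$ is dominant and $D_i$ is generic over $E_i$. For the others, extend scalars from $E$ to $\overline E$. Then $D_i$ and $D'_i$ split into conjugates $D_{i,\sigma}$ and $D'_{i,\sigma}$, indexed by the $E$-embeddings $\sigma:E_i\to\overline E$. The $D_{i,\sigma}$ are independent generic points of $S^n$ over $\overline E$. Since $S^n\to\Pic^n$ is surjective, the classes of the divisors $D_{i,\sigma}+\sigma\xi_i$ are independent generic points of $\Pic^{n+1}$. The $D'_{i,\sigma}$ are independent generic points of the fibers of the projective bundle $S^{n+1}\to\Pic^{n+1}$ above these classes. So if we select for each $i$ either all the $D_{i,\sigma}$ or all the $D'_{i,\sigma}$, we obtain a generic point of the corresponding product of symmetric powers. Addition of divisors maps this product onto a symmetric power, and the claim follows.

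Lemma \ref{generic} now gives $w(D_i)+w(\xi_i)=w(D_i')$. Taking transfers to $K$ and summing with signs, we find that $w(z)=w(B)-w(B')$. But $B-B'\sim z\sim0$, so a second application of Lemma \ref{generic} gives $w(B)=w(B')$.
\end{proof}

Given $y\in C(E)$, choose a dominant divisor $z\sim y$ over a purely transcendental extension of $E$, and set $f(y)=w(z)\in W(E)$. Any two choices can be compared over a common purely transcendental extension, so Lemma \ref{principal} shows that $f(y)$ is well defined. It is natural in $E$, and it equals $w(y)$ when $y$ is dominant.

Let $x$ be a closed point of $C_E$ with residue field $E'$. Choose $z$ as above for the tautological $E'$-point, over $E'(t_1,\dots,t_s)$. Then $Nz$ is a dominant divisor over $E(t_1,\dots,t_s)$ with $Nz\sim x$, and the value of $f$ on the cycle $x$ is $w(Nz)$ by Lemma \ref{variance}. Hence the value of $f$ on any divisor is the value of $w$ on a linearly equivalent dominant divisor. By Lemma \ref{principal}, $f$ is reciprocal. This proves Proposition \ref{exists} for $d=1$.

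\subsection{Higher dimensions}
Let $d\ge2$, and assume Proposition \ref{exists} in dimension $d-1$. Let $V$ be a Bertini system on $Y_E$ with base $Z$. The generic point of $H_V$ is dominant, so $w$ has a value there. We denote by $w_V$ the reciprocal function on $H_V$ with this generic value. By Proposition \ref{unique}, it is compatible with extensions of $E$. For $y\in Z(E)$ we obtain an element
$$
w_V(y)\in W(E(V))=W(E).
$$

We shall show that this element is independent of $V$. To compare two Bertini systems $V$ and $V'$, with bases $Z,Z'$ and line bundles $\cL,\cL'$, we work over $K=E(V\oplus V')$ and write $H=H_V$ and $H'=H_{V'}$.

When $d=2$, the hypersurface $H$ is a curve. Each line bundle $\cN$ on $Y_E$ then gives an element $w_V(\cN)\in W(E)$ by restriction to $H$.

\begin{lemma}\label{symmetry}
Let $d=2$, and let $\gamma$ be the part of the intersection cycle $H\cdot H'$ supported on $Z\cap Z'$. Then
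$$
w_V(\cL')=w_{V'}(\cL)\qquad\text{and}\qquad w_V(\gamma)=w_{V'}(\gamma).
$$
\end{lemma}

\begin{proof}
The cycle $H\cdot H'$ is a divisor of $\cL'$ on $H$, and also a divisor of $\cL$ on $H'$. The curve $H'$ misses the finite set $Z\setminus Z'$, and $H$ misses $Z'\setminus Z$. So a point $x$ of $H\cdot H'-\gamma$ lies in neither base locus.

Apply Lemma \ref{incidence} to the restriction of $V'$ to $H$, over the field $E(V)$. It shows that $x$ lies over the generic point of $H$. By symmetry, $x$ also lies over the generic point of $H'$, viewed as a curve over $E(V')$. Therefore $w_V(x)=w(x)=w_{V'}(x)$, and
\begin{equation}\label{defect}
w_V(\cL')-w_{V'}(\cL)=w_V(\gamma)-w_{V'}(\gamma).
\end{equation}
In particular the left side is zero when $Z\cap Z'=\emptyset$.

The complete linear systems $V_0$ of $\cL$ and $V_0'$ of $\cL'$ are Bertini systems with empty base. Applying the last remark to the pairs $(V,V_0')$, $(V_0,V_0')$ and $(V_0,V')$ gives
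$$
w_V(\cL')=w_{V_0'}(\cL)=w_{V_0}(\cL')=w_{V'}(\cL).
$$
This is the first equality, and the second follows from \eqref{defect}.
\end{proof}

\begin{lemma}\label{exchange}
Let $d\ge2$. If $y\in Z(E)$ and $Z'=\{y\}$, then $w_V(y)=w_{V'}(y)$.
\end{lemma}

\begin{proof}
Suppose that $d=2$. The restriction of $V'$ to the smooth curve $H$ generates $\cL'|_H(-y)$, so $H'$ meets $H$ transversally at $y$. Thus $\gamma=y$, and Lemma \ref{symmetry} applies.

Suppose that $d\ge3$. Then $V'$ restricts to a Bertini system on $H$ with base $\{y\}$. Its generic member $T=H\cap H'$ is a variety over $K$ containing $y$. The generic point $\tau$ of $T$ lies over the generic point of $H$, hence over that of $Y_E$, and so $\tau$ does not lie over $Z$. Lemma \ref{incidence}, applied to the restriction of $V$ to $H'$, now shows that $\tau$ also lies over the generic point of $H'$.

The restrictions of $w_V$ and $w_{V'}$ to $T$ are therefore reciprocal functions with the same generic value $w(\tau)$. By Proposition \ref{unique}, they agree at $y$.
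\end{proof}

For $y\in Y(E)$ we may now define
$$
f(y)=w_V(y),
$$
where $V$ is any Bertini system on $Y_E$ whose base contains $y$. This is natural in $E$, so $f$ is a function on $Y$. The next lemma computes it at points of $H_V$ that move with $V$.

\begin{lemma}\label{movingpoint}
Let $V$ be a Bertini system on $Y_E$ with base $Z$, and let $Y'\subset Y_E$ be a closed subvariety with generic point $\xi\notin Z$. Regard $\xi$ as a rational point of $Y_{E(Y')}$, and suppose that $V_\xi$ is a Bertini system with base $Z_{E(Y')}\cup\{\xi\}$. If $\tau$ is a generic point of $(H_V\cap Y'_{E(V)})\setminus Z_{E(V)}$, then $w_V(\tau)=f(\tau)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{incidence} to the restriction of $V$ to $Y'$. It shows that $\tau$ lies over $\xi$ and that $\kappa(\tau)=E(Y')(V_\xi)$. Over this field $H_V$ becomes the generic member of $V_\xi$, and $\tau$ becomes the base point $\xi$. The functions $w_V$ and $w_{V_\xi}$ on this variety are reciprocal and have the same generic value, so they coincide. Hence $w_V(\tau)=w_{V_\xi}(\xi)=f(\xi)_{\kappa(\tau)}=f(\tau)$.
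\end{proof}

Take $E=L$ and $Y'=Y$, and let $V$ be the complete linear system of a very ample bundle. Then $w_V(\tau)=w_{\kappa(\tau)}$, and $\kappa(\tau)$ is purely transcendental over $L(Y)$. So the generic value of $f$ is $w$.

It remains to show that $f$ is reciprocal. Let $C\subset Y_E$ be a curve.

\medskip

\noindent {\em The case $d\ge3$.} Choose a Bertini system $V$ with base $C$. By the definition of $f$, applied over the residue fields of the points of $C$, the functions $f$ and $w_V$ agree at those points. The function $w_V$ is reciprocal on $H_V$, which contains $C_{E(V)}$. Therefore $f(\dv\varphi)=0$ in $W(E(V))=W(E)$ for every $\varphi\in E(C)^\times$.

\medskip

\noindent {\em The case $d=2$.} Let $\xi$ be the generic point of $C$, and let $f'$ be the reciprocal function on $C$ with generic value $f(\xi)$. We show that $f=f'$ on $C$. Both functions are compatible with extension of scalars, so it suffices to treat a point $x\in C(E)$.

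Let $\cL$ be the square of a very ample bundle on $Y_E$. Over any field, $I_Z\otimes\cL$ is globally generated whenever $Z$ consists of at most two rational points. Put
$$
V^0=H^0(Y_E,\cL),\qquad V^1=H^0(Y_E,I_x\otimes\cL).
$$
These are Bertini systems, and both satisfy the hypothesis of Lemma \ref{movingpoint} with $Y'=C$. Write
$$
H_{V^0}\cdot C=R^0,\qquad H_{V^1}\cdot C=x+R^1.
$$
The second intersection is transversal at $x$, so $R^1$ does not contain $x$. By Lemma \ref{incidence}, the points of $R^0$ and $R^1$ lie over $\xi$. Lemma \ref{movingpoint} gives
$$
w_{V^j}(R^j)=f(R^j)=f'(R^j)\qquad(j=0,1).
$$
Each intersection is a divisor of $\cL$ on $C$ and a divisor of $\cO(C)$ on $H_{V^j}$. Since $w_{V^1}(x)=f(x)$ by definition, we obtain
\begin{equation}\label{twoways}
w_{V^0}(\cO(C))=f'(\cL),\qquad
w_{V^1}(\cO(C))=f'(\cL)+f(x)-f'(x).
\end{equation}

Write $\cO(C)=\cN_1\otimes\cN_2^{-1}$ with $\cN_1$ and $\cN_2$ very ample, and let $U_i=H^0(Y_E,\cN_i)$. By Lemma \ref{symmetry},
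$$
w_{V^0}(\cN_i)=w_{U_i}(\cL)=w_{V^1}(\cN_i)\qquad(i=1,2).
$$
So the two left sides in \eqref{twoways} are equal, and $f(x)=f'(x)$. This completes the induction and the proof of Proposition \ref{exists}. \hfill $\qed$

\subsection{Rational equivalence}
Singular curves are handled by passing to a product with $\bP^3$.

\begin{theorem}\label{yoneda}
Let $X$ be a smooth, projective, connected $k$-scheme and let $W\in\cW$. Every $w\in W(k(X))$ is the generic value of a unique function $\widetilde w$ on $X$ that vanishes on all rationally trivial zero-cycles of $X_E$, for all $E$. Equivalently, evaluation at the generic point is an isomorphism
$$
\Hom_{\cW}(h_X,W)\stackrel{\cong}{\lra}W(k(X)).
$$
\end{theorem}

\begin{proof}
The case $\dim X=0$ is trivial. Otherwise $X$ is a variety over its field of constants $L$. A function that kills rational equivalence is reciprocal, so uniqueness follows from Proposition \ref{unique}.

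For existence, let $Y=X\times_L\bP^3_L$, and let $f$ be the reciprocal function on $Y$ with generic value $w_{L(Y)}$. Two $E$-points of $Y$ with the same image in $X$ lie on a line in $\bP^3_E$, so $f$ takes the same value at both. Hence $f$ is the pullback of a function $\widetilde w$ on $X$. Its generic value is $w$, because $L(Y)$ is purely transcendental over $L(X)$.

The rationally trivial cycles on $X_E$ are generated by the cycles $\nu_*\dv\varphi$, where $\nu:C\to X_E$ is a morphism from a smooth, projective, connected $E$-scheme of dimension one. Let $E'$ be the field of constants of $C$. It contains $L$ via $\nu$, and $C$ is a curve over $E'$. Together with an embedding of $C$ in $\bP^3_{E'}$, the map $\nu$ embeds $C$ in $Y\times_LE'$. So $\nu^*\widetilde w$ vanishes on $\dv\varphi$ when the value is computed over $E'$. Applying $\Tr_{E'/E}$ and Lemma \ref{variance}, we get $\widetilde w(\nu_*\dv\varphi)=0$.

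Finally, Lemma \ref{variance} shows that a function killing rational equivalence defines a morphism $h_X\to W$. Conversely, a morphism is determined by its values on the classes of rational points through formula \eqref{value}, since it commutes with transfers.
\end{proof}

\subsection{Representations}
Now let $k$ be algebraically closed, and let $F$ and $G$ be as in the Introduction. Let $\cW_\zq\subset\cW$ consist of the functors with values in $\zq$-vector spaces. For such a functor put $W(F)=\varinjlim W(E)$, where $E$ runs over the finitely generated subfields of $F$. This is a smooth representation of $G$.

\begin{prop}\label{reps}
The functor $W\mapsto W(F)$ is an equivalence $\cW_\zq\to\cI_G$.
\end{prop}

\begin{proof}
Every extension of fields is a purely transcendental extension followed by a finite one. So all the maps $W(E)\to W(K)$ are injective, by (T3), and we regard them as inclusions. We claim that for an arbitrary intermediate field $L$, not necessarily finitely generated,
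\begin{equation}\label{descent}
W(F)^{G_L}=\bigcup_{L_0\subset L}W(L_0),
\end{equation}
where $L_0$ runs over the finitely generated subfields.

Let $u\in W(E)$ be fixed by $G_L$. The compositum $LE$ lies in a finite Galois extension $M\subset F$ of $L(t)$, where $t$ is a finite family that is algebraically independent over $L$. For large $L_0$, the field $M$ is generated over $L$ by a finite Galois extension $M_0\supset E$ of $L_0(t)$ with the same Galois group. The elements of $\Gal(M/L(t))$ extend to elements of $G_L$, so they fix $u\in W(M_0)$. By (T2), the transfer of $u$ to $L_0(t)$ restricts to $[M_0:L_0(t)]\,u$. Hence $u\in W(L_0(t))=W(L_0)$. This proves \eqref{descent}, from which it follows that $W(F)\in\cI_G$.

Conversely, for $U\in\cI_G$ let $W_U(E)$ be the space of $G$-equivariant maps $\Hom_k(E,F)\to U$. The group $G$ acts transitively on $\Hom_k(E,F)$, so a choice of embedding identifies $W_U(E)$ with $U^{G_E}$. Define
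$$
(\Tr_{E'/E}w)(\sigma)=\sum_{\sigma'|_E=\sigma}w(\sigma').
$$
Axioms (T1)--(T3) are immediate, and $W_U\in\cW_\zq$ because $U$ is homotopy invariant. Smoothness gives $W_U(F)=U$. In the other direction, \eqref{descent} identifies $W$ with $W_{W(F)}$, and (T2) shows that this identification respects transfers.
\end{proof}

\begin{theorem}\label{main}
For every smooth, proper, connected $k$-scheme $X$, the natural map
$$
C_{k(X)}\lra CH_0(X_F)\otimes\zq
$$
is an isomorphism.
\end{theorem}

\begin{proof}
Both sides are birational invariants of $X$ \cite[16.1.11]{fulton}. By resolution of singularities we may therefore assume that $X$ is projective, and we may also assume that $\dim X>0$. Let $P_X$ be the permutation representation on $\Hom_k(k(X),F)$.

The representation $CH_0(X_F)\otimes\zq=(h_X\otimes\zq)(F)$ lies in $\cI_G$ by Proposition \ref{reps}. It is a quotient of $P_X$ by Lemma \ref{moving}, since the purely transcendental extension in that lemma can be embedded in $F$.

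Now let $P_X\to U$ be any $G$-map with $U\in\cI_G$. It is the same thing as an element of $W_U(k(X))$. Theorem \ref{yoneda} extends this element to a morphism $h_X\otimes\zq\to W_U$. Evaluating on $F$, we see that $P_X\to U$ factors through $CH_0(X_F)\otimes\zq$. The latter is thus the largest homotopy invariant quotient of $P_X$.
\end{proof}

\section{Consequences}\label{consequences}

Let $k$ again be any field of characteristic zero. Let $\Chow(k)$ be the category of smooth, projective, connected $k$-schemes with
$$
\Hom(Y,X)=CH_0(X_{k(Y)}),
$$
composition being induced by that of Chow correspondences. Adjoining finite sums and images of idempotents gives the birational Chow motives of Kahn and Sujatha \cite{ks}. These operations do not change the category of additive functors.

\begin{theorem}\label{equiv}
The category $\cW$ is equivalent to the category of additive contravariant functors from $\Chow(k)$ to abelian groups. If $k$ is algebraically closed, $\cI_G$ is equivalent to the subcategory of functors with values in $\zq$-vector spaces.
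\end{theorem}

\begin{proof}
The category $\cW$ is abelian and cocomplete, with kernels, cokernels and sums computed field by field. By Theorem \ref{yoneda}, $\Hom_\cW(h_X,-)$ is evaluation at $k(X)$, so it is exact and commutes with sums. Every field has a smooth projective model. The $h_X$ therefore form a set of small projective generators. By Freyd's theorem \cite{freyd}, $\cW$ is equivalent to the category of additive contravariant functors on the full subcategory that they span.

Theorem \ref{yoneda} also gives $\Hom_\cW(h_Y,h_X)=CH_0(X_{k(Y)})$. A Chow correspondence from $Y$ to $X$ induces the morphism $h_Y\to h_X$ that sends the generic point to the generic fiber of the correspondence. So this full subcategory is $\Chow(k)$. The last assertion follows from Proposition \ref{reps}.
\end{proof}

In particular, for $k$ algebraically closed, birational Chow motives with rational coefficients are exactly the finitely generated projective objects of $\cI_G$.

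The inclusion of $\cI_G$ into the smooth representations has a left adjoint $\cI$, given by the largest homotopy invariant quotient \cite{rov1}. Put $U_1\otimes_\cI U_2=\cI(U_1\otimes U_2)$. One of Rovinsky's reasons for stating Conjecture \ref{conj} was that it makes this product associative. We include the deduction.

\begin{cor}
Let $k$ be algebraically closed. Then $C_{k(X)}\otimes_\cI C_{k(Y)}\cong C_{k(X\times Y)}$, and the product $\otimes_\cI$ on $\cI_G$ is associative.
\end{cor}

\begin{proof}
Let $X_1,\dots,X_r$ be smooth, projective and connected, with product $X$. Identify each $C_{k(X_j)}$ with a Chow group by Theorem \ref{main}. We apply Lemma \ref{moving} to one factor after another, each time over a field of definition of the cycles already chosen. This shows that $\bigotimes_jC_{k(X_j)}$ is spanned by the tensors $x_1\otimes\dots\otimes x_r$ with $(x_1,\dots,x_r)$ dominant in $X$.

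A $G$-map from this tensor product to $U\in\cI_G$ is thus determined by an element of $W_U(k(X))$. Every such element occurs, by Theorem \ref{main} and the exterior product of cycles. Hence $\cI(\bigotimes_jC_{k(X_j)})=C_{k(X)}$.

Consider the natural map $\cI(U_1\otimes U_2\otimes U_3)\to(U_1\otimes_\cI U_2)\otimes_\cI U_3$. We have just seen that it is an isomorphism on generators. Both sides are right exact and commute with sums in each variable, so it is always an isomorphism. The same applies to the other bracketing.
\end{proof}

Next we record the specialization maps promised in the Introduction. Here $k$ is arbitrary and $W\in\cW$.

\begin{cor}
Let $\cO\supset k$ be a valuation ring of a field $K$ whose residue field $\kappa$ is finitely generated over $k$. There is a canonical homomorphism $s:W(K)\to W(\kappa)$, and $s(u_K)=u_\kappa$ for every subfield $E\subset\cO$ containing $k$ and every $u\in W(E)$.
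\end{cor}

\begin{proof}
Choose a smooth projective model $X$ of $K$. The valuation determines a point $x\in X(\kappa)$, and we set $s(w)=\widetilde w(x)$. By the uniqueness in Theorem \ref{yoneda}, the formation of $\widetilde w$ commutes with pullback along dominant morphisms. Any two models are dominated by a third, so $s$ does not depend on $X$. For the last assertion, choose $X$ with a morphism to a smooth projective model of $E$. Since $E\subset\cO$, the point $x$ maps to the generic point of that model.
\end{proof}

Merkurjev \cite{merk} characterized the varieties with universally trivial $CH_0$ as those on which every cycle module has only constant unramified elements. The same varieties are invisible to every stably birational invariant with transfers, whether or not it comes with residue maps.

\begin{cor}
For a variety $X$ over $k$, the following are equivalent:
\begin{enumerate}
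\item $\deg:CH_0(X_E)\to\zz$ is an isomorphism for every field $E$;
\item $W(k)\to W(k(X))$ is an isomorphism for every $W\in\cW$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{yoneda}, the map in (2) is obtained by applying $\Hom_\cW(-,W)$ to $\deg:h_X\to h_{\Spec(k)}$. Now use Yoneda's lemma.
\end{proof}

\end{document}
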